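\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sF}{\mathscr F}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sV}{\mathscr V}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[The optimal Kawamata--Miyaoka type inequality]{The optimal Kawamata--Miyaoka type inequality for $\bQ$-Fano varieties smooth in codimension two}
\author{Claude}
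\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a $\bQ$-factorial canonical Fano variety of dimension $n$ and Picard number one which is smooth in codimension two. For every $n\geq 3$ we find the smallest constant $b_n$ in the inequality
\[
c_1(X)^n\leq b_n\,c_2(X)\cdot c_1(X)^{n-2},
\]
and show that equality holds for exactly one variety, an explicit weighted projective space. The best constant valid in all dimensions is $2/(1-\sum s_i^{-2})=3.23656\ldots$, where $(s_i)$ is the Sylvester sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\bC$. By a \emph{$\bQ$-Fano variety} we mean a normal $\bQ$-factorial projective variety $X$ with $-K_X$ ample. Its Picard number is written $\rho(X)$.

A \emph{Kawamata--Miyaoka type inequality} is an estimate
\begin{equation}\label{e.KM}
c_1(X)^n\leq b\,c_2(X)\cdot c_1(X)^{n-2},\qquad n=\dim X.
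\end{equation}
Together with the Riemann--Roch formula, it limits the numerical invariants of Fano varieties, and it does so more strongly the smaller $b$ is. The first such estimate is due to Kawamata \cite{Kaw92}, for terminal threefolds. A non-effective one for terminal weak Fano varieties of any dimension is in \cite{IJL}. H.~Liu and J.~Liu \cite[Theorem 1.1]{LLa} proved \eqref{e.KM}, with strict inequality and $b=4$, for canonical $\bQ$-Fano varieties with $\rho(X)=1$ which are smooth in codimension two.

With the orbifold class $\hat c_2$ in place of $c_2$, the constant $4$ has since been extended to all canonical $\bQ$-Fano varieties with $\rho(X)=1$ \cite{JLL}, and then to canonical varieties with $-K_X$ nef \cite{Liu26}. The latter paper also has refinements in terms of the Fano index, which tend to $4$ as the index grows. An inequality involving the delta invariant is proved in \cite{HI}. For terminal $\bQ$-Fano threefolds with $\rho(X)=1$ the best constant is $121/41$ \cite{LLb,Liu26}.

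We determine the best constant in \cite[Theorem 1.1]{LLa} in each dimension. Let $s_1,s_2,s_3,s_4,\ldots=2,3,7,43,\ldots$ be the Sylvester sequence, so that
\[
t_j:=s_1\cdots s_j=s_{j+1}-1\qquad\text{and}\qquad \sum_{i\leq j}\frac1{s_i}=1-\frac1{t_j}.
\]
For $n\geq3$ put $t=t_{n-2}$, $q_n=t(t^3+t^2-1)$ and
\begin{gather*}
X_n=\bP\Big(\frac{q_n}{s_1},\dots,\frac{q_n}{s_{n-2}},\,t^3-1,\,t^2-1,\,1\Big),\\
\tau_n=\sum_{i=1}^{n-2}\frac1{s_i^2}+\frac{(t^3-1)^2+(t^2-1)^2+1}{q_n^2}.
\end{gather*}

\begin{thm}\label{t.main}
Let $X$ be a canonical $\bQ$-Fano variety of dimension $n\geq3$ with $\rho(X)=1$ which is smooth in codimension two. Then
\[
c_1(X)^n\leq\frac{2}{1-\tau_n}\,c_2(X)\cdot c_1(X)^{n-2}.
\]
The variety $X_n$ satisfies the hypotheses, and equality holds if and only if $X\cong X_n$.
\end{thm}

For $n=2$ the hypotheses leave only $\bP^2$, with constant $3$. For $n=3$ the constant is $121/38$ and $X_3=\bP(11,7,3,1)$. This threefold appears in \cite{LLb} as an example for which $b=3$ fails. For $n=4$ the constant is $3.23641\ldots$ and $X_4=\bP(753,502,215,35,1)$.

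\begin{cor}\label{c.uniform}
The strict inequality of \cite[Theorem 1.1]{LLa} holds with $4$ replaced by
\[
b_\infty=\frac{2}{1-\sum_{i\geq1}s_i^{-2}}=3.23656\ldots
\]
No smaller constant works in all dimensions, even for terminal varieties.
\end{cor}

Theorem \ref{t.main} comes from a study of the varieties which are close to equality in the following orbifold inequality. Put $\sigma_n=\sum_{i\leq n}s_i^{-2}+t_n^{-2}$.

\begin{thm}\label{t.orb}
Let $X$ be a canonical $\bQ$-Fano variety of dimension $n\geq2$ with $\rho(X)=1$. Then
\[
c_1(X)^n\leq\frac{2}{1-\sigma_n}\,\hat c_2(X)\cdot c_1(X)^{n-2},
\]
with equality if and only if $X\cong\bP(t_n/s_1,\dots,t_n/s_n,1)$.
\end{thm}

As in \cite{LLa,JLL}, we start from the Bogomolov--Gieseker inequality and foliations, and we follow \cite{Liu26} in applying them to the canonical extension of the tangent sheaf. Our treatment of rank two foliations continues that of Jiang and Liu \cite[\S5]{JL}. The main step is to read the Harder--Narasimhan filtration as a chain of locally nilpotent derivations of the Cox ring, and to carry a lower bound for log discrepancies down the chain of kernels. Bounds of this kind for the base of a fibration in rational curves were obtained in \cite{HJL,Che}. Near equality, the chain bounds the Fano index and forces the Cox ring to be polynomial. The role of the Sylvester sequence is suggested by the results on lattice simplices in \cite{AKN}.

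Dimension three needs a separate argument, given in \S\ref{s.three}. It is the only place where we use the computer-assisted index bound of \cite{JL}.

\section{Preliminaries}

From now on $X$ is a canonical $\bQ$-Fano variety of dimension $n\geq2$ with $\rho(X)=1$. The \emph{degree} of a divisor class $D$ is defined by $D\equiv(\deg D)c_1(X)$, and slopes are computed with this degree. We have $\deg\Cl(X)=\frac1q\bZ$, where $q$ is the Fano index. The order of the torsion subgroup of $\Cl(X)$ is denoted by $\iota$.

\subsection{Slopes of the canonical extension}

The \emph{canonical extension}
\[
0\to\sO_X\to\sV\to\sT_X\to0
\]
is the one defined by $c_1(X)$ \cite{Tia,GKP}. The sheaf $\sV$ is reflexive, has the same $c_1$ and $\hat c_2$ as $X$, and its non-zero torsion free quotients have positive degree \cite[\S2.4]{Liu26}. Let
\[
\beta_1\geq\dots\geq\beta_{n+1}>0,\qquad\textstyle\sum\beta_i=1,
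\]
be its Harder--Narasimhan slopes, repeated according to rank. The Bogomolov--Gieseker inequality for the graded pieces \cite[Lemma 3.1]{JLL} gives
\begin{equation}\label{e.BG}
\sigma(X):=1-\frac{2\hat c_2(X)\cdot c_1(X)^{n-2}}{c_1(X)^n}\ \leq\ S:=\sum\beta_i^2.
\end{equation}
If $X$ is smooth in codimension two, then $\hat c_2=c_2$. Theorems \ref{t.main} and \ref{t.orb} thus say that $\sigma(X)\leq\tau_n$ and $\sigma(X)\leq\sigma_n$, respectively.

We often estimate $S$ by \emph{majorisation}: if two different non-increasing vectors have the same sum, and the partial sums of the first are at most those of the second, then the first has the smaller sum of squares.

\subsection{Cox rings and weighted projective spaces}\label{s.cox}

Let $R=\bigoplus_{D\in\Cl(X)}H^0(X,D)$ be the Cox ring, $Y=\Spec R$ and $H=\Spec\bC[\Cl(X)]$. The ring $R$ is a finitely generated normal domain and $X=(Y\setminus0)/H$. Over $X_{\rm reg}$ the quotient map is an $H$-torsor, whose complement in $Y$ has codimension at least two \cite[Chapter 1]{ADHL}. The sheaf $\sV$ is the sheaf of $H$-invariant vector fields on this torsor. Hence the torsor carries a nowhere vanishing $(n+1)$-form $\Omega_0$, homogeneous of class $-K_X$. Non-constant homogeneous elements of $R$ have positive degree.

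Suppose that $R$ is a polynomial ring in homogeneous variables of degrees $a_i/q$. Then $X$ is a quasi-\'etale quotient of the well-formed space $\bP(a_1,\dots,a_{n+1})$ by a group of order $\iota$. The sheaf $\sV$ splits, the $a_i/q$ are its slopes, and $\sigma(X)=S$. Moreover, $X$ is smooth in codimension two if and only if the classes of any $n-1$ variables generate $\Cl(X)$. By the Reid--Tai criterion \cite{Rei}, a well-formed $\bP(a_1,\dots,a_{n+1})$ is canonical if and only if
\begin{equation}\label{e.RT}
\sum_i\{\theta a_i\}\geq1\quad\text{whenever $0<\theta<1$ and some $\theta a_i$ is an integer.}
\end{equation}
It is terminal if all these inequalities are strict.

\begin{lem}\label{l.example}
The variety $X_n$ is canonical and smooth in codimension two, and $\sigma(X_n)=\tau_n$.
\end{lem}

\begin{proof}
Put $a=t^3-1$ and $b=t^2-1$. The weights add up to $q_n=t(a+t^2)=t(b+t^3)$. So $\sigma(X_n)=\tau_n$, and $a$ and $b$ are prime to $q_n$. For $n=3$ they are also prime to each other. Hence any $n-1$ weights are coprime.

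Let $0<\theta<1$ and suppose that the sum $y$ in \eqref{e.RT} is less than $1$. Then $y=\{\theta q_n\}>0$ and $\{\theta q_n/s_i\}\geq y/s_i>0$. It follows that
\[
\{\theta a\}+\{\theta b\}+\theta\leq y/t<1/t.
\]
Since $a=tb+t-1$, we get $\{\theta a\}=t\{\theta b\}+(t-1)\theta>0$. If $\theta b$ were an integer, the left-hand side above would be $t\theta\geq t/b>1/t$. So $\theta$ times a weight is never an integer.
\end{proof}

\subsection{Valuations}

A \emph{divisorial valuation} of a function field $K/\bC$ is $v=c\ord_E$, where $c\in\bQ_{>0}$ and $E$ is a prime divisor on a normal model. For a top form $\omega$ we put $v(\omega)=c(\ord_E\omega+1)$. Forms $\bigwedge d\log y_i$ have value at least $0$. The value is $0$ for a suitable choice of the $y_i$. For a finite dimensional $\bC$-subspace $W\subset K$ we put $v(W)=\min_{f\in W}v(f)$.

Let $w$ be a divisorial valuation of $K$, extended to $\overline K$. For $\alpha\in\overline K$ and $r\in\bQ$, the formula
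\[
v_{\alpha,r}\Big(\sum c_i(x-\alpha)^i\Big)=\min_i\,(w(c_i)+ir)
\]
defines a divisorial valuation of $K(x)$. It satisfies $v_{\alpha,r}(dx\wedge\omega)=r+w(\omega)$.

\begin{lem}\label{l.disc}
Assume $w(K^*)=\bZ$. Let $0\neq W\subset K[x]$ be a finite dimensional $\bC$-subspace, $N$ the largest degree of its elements, and $c$ an integer with $0<c\leq N$. Put $\Phi_c(\alpha,r)=cr-v_{\alpha,r}(W)$.
\begin{enumerate}
\item For every $(\alpha,r)$ there are $(\alpha',r')$ and an integer $M\geq1$ such that $Mv_{\alpha',r'}$ is integer valued on $K(x)$ and
\[
\Phi_c(\alpha',r')\leq\Phi_c(\alpha,r)+\frac cM-\frac{c^2}N.
\]
\item If $2c\geq N$ and $\Phi_c$ is bounded below, then there is $f=a\prod_{i=1}^N(x-\alpha_i)\in W$ such that
\[
\inf\Phi_c=-w\Big(a\prod_{i=1}^{N-c}(\alpha_{2i-1}-\alpha_{2i})\Big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Expand $\alpha$ as a Puiseux series in a uniformiser. Let $M(\rho)$ be the least common denominator of the exponents smaller than $\rho$. The disc $\{w(x-\alpha)\geq\rho\}$ has $M(\rho)$ disjoint conjugates, so it contains at most $N/M(\rho)$ roots of any non-zero $f\in W$. The slopes of $\rho\mapsto\Phi_c(\alpha,\rho)$ therefore lie between $c-N/M(\rho)$ and $c$. In particular we can decrease $r$, without increasing $\Phi_c$, until $M:=M(r)\leq N/c$.

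Let $\alpha'$ be the part of $\alpha$ with exponents smaller than $r$, or rather a close approximation of it in $\overline K$. Then $v_{\alpha',r}=v_{\alpha,r}$. Write $r=r_-+\theta$ with $r_-\in\frac1M\bZ$ and $0\leq\theta<\frac1M$. Moving $r$ to $r_-$ increases $\Phi_c(\alpha',r)$ by at most $(N/M-c)\theta$. Moving it to $r_-+1/M$ increases it by at most $c(1/M-\theta)$. One of these two numbers is at most $c/M-c^2/N$, and both valuations take values in $\frac1M\bZ$.

(2) To compute the infimum it suffices to let $\alpha$ run over the roots of a basis of $W$. For each such $\alpha$, the function $\Phi_c$ is piecewise affine with finitely many rational break points. So the infimum is attained. After an affine change of $x$ and a rescaling of $W$ over $\overline K$, we may assume that it is attained at $(0,0)$ and equals $0$.

Consider the reductions $\bar f$ of the elements of $W$. They do not all have degree less than $c$, for then $\Phi_c(0,r)<0$ for small $r<0$. They have no common root $\bar\alpha$ of multiplicity greater than $c$, for then $\Phi_c(\alpha,r)<0$ for small $r>0$. By Bertini's theorem, a general $f\in W$ has degree $N$, satisfies $\deg\bar f\geq c$, and all roots of $\bar f$ have multiplicity at most $c$.

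Sort the roots of $f$ into classes according to their reductions in $\bP^1$, and add $2c-N$ dummy elements to the class $\infty$. We now have $2c$ elements, at most $c$ in each class. List them class by class and pair the $i$-th with the $(i+c)$-th. Discarding the pairs with a dummy leaves $N-c$ pairs of roots from different classes. These pairs contain all roots of negative value. For them, the product in (2) has value $w(a)+\sum_i\min(0,w(\alpha_i))=v_{0,0}(f)=0$.
\end{proof}

\section{Kawamata--Miyaoka type inequality}

\subsection{Subsheaves of rank two}

The first paragraph of the next proof follows \cite[\S5]{JL}.

\begin{lem}\label{l.surface}
Let $F$ be a smooth projective rational surface and $\Delta$ an effective $\bQ$-divisor with a component $E$ of coefficient at least $1$. Suppose that $-(K_F+\Delta)$ is nef and that $-\gamma K_F-\Delta$ is pseudo-effective for some $\gamma\geq0$. Then $\gamma\geq1/6$.
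\end{lem}

\begin{proof}
Assume $\gamma<1/6$. The hypotheses are preserved when a $(-1)$-curve other than $E$ is contracted, so we may assume there is none. Every nef class $C$ satisfies $\Delta\cdot C\leq\gamma(-K_F\cdot C)$. Hence $F\neq\bP^2$, and $F$ has a ruling. On a fibre $\Delta$ has degree less than $1/3$, so $E$ is vertical. A section of square $-e<0$ has coefficient at least $1-2/e$ in $\Delta$, so $e\leq2$. If $F=\mathbb F_e$, a section of square $e$ gives $1\leq4\gamma$, which is false.

So there is exactly one singular fibre, and $E$ is its only $(-1)$-curve. It arises from a smooth fibre by blow-ups, each after the first being centred on the preceding exceptional curve. The second centre is the node. After two blow-ups we get a toric surface $F'$ on which the fibre is $A+2G+B$, with $A^2=B^2=-2$. There are disjoint sections $C_1$, $C_2$, meeting $A$, $B$ respectively, with $C_1^2+C_2^2=-1$, say $C_1^2<0$. Later centres avoid them, so $C_1^2=-2$ and $C_2^2=1$. Thus $F'$ is the minimal resolution of $\bP(1,2,3)$, and $-K_{F'}$ is nef of square $6$.

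For a curve $Z$ on $F$ let $a_Z\leq1$ be one minus its coefficient in $\Delta$. Taking for $C$ a fibre, $C_2$ and the pull-back of $-K_{F'}$, we get
\[
a_{C_1}>2/3,\qquad a_B>1/2,\qquad a_G>0.
\]
In particular $G\neq E$. Consider the tree formed by $C_1$ and the singular fibre. For $Z\neq E$ in this tree we have $Z^2\leq-2$, and $(K_F+\Delta)\cdot Z\leq0$ gives
\begin{equation}\label{e.convex}
(-Z^2)\,a_Z\leq2-\sum_{Z'\text{ adjacent to }Z}(1-a_{Z'}).
\end{equation}
Let $Z^+$ be the neighbour of $Z$ towards $E$. If $a_Z>0$, then $a_{Z^+}<a_Z$. Indeed, otherwise \eqref{e.convex} would make $a$ non-decreasing along the path from $Z$ to $E$, whereas $a_E\leq0$. We apply this and \eqref{e.convex} to each position of the third centre.

If it is $G\cap B$, then $B^2\leq-3$, so $2a_B<1$. If it is $G\cap A$, then $2a_{C_1}\leq1+a_A$, so $a_A>0$; also $A^2\leq-3$, so $2a_A<a_{C_1}$, and hence $a_{C_1}<2/3$. If it is another point of $G$, then $2a_B\leq1+a_G$ and $3a_A\leq1+2a_G$. In that case $a_G<a_A+a_B-1\leq(7a_G-1)/6$, so $a_G>1$. Each case is a contradiction.
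\end{proof}

\begin{prop}\label{p.ranktwo}
We have $\beta_1\leq1/2$ and $\beta_1+\beta_2\leq5/6$.
\end{prop}

\begin{proof}
By \cite[Proposition 3.8]{LLa}, rank one subsheaves of $\sT_X$ have degree at most $1/2$. This gives $\beta_1\leq1/2$. Suppose $\beta_1+\beta_2>5/6$. Then $\beta_2>1/3>\beta_3$, so the Harder--Narasimhan filtration has a term $\sV_2$ of rank two. By the same result, $\sV_2\to\sT_X$ is injective.

Let $n\geq3$. The saturation $\sF$ of the image has degree $1-\gamma$ with $0<\gamma<1/6$, and $\mu^{\min}(\sF)>1/3>\mu^{\max}(\sT_X/\sF)$. So $\sF$ is a foliation of positive minimal slope. By \cite[Theorem 1.1]{CP}, its leaves are algebraic and rationally connected. The normalised closure $F_0$ of a general leaf carries an effective $\bQ$-divisor $\Delta_0$ with $K_{F_0}+\Delta_0\equiv-(1-\gamma)L$, where $L$ is the pull-back of $-K_X$. Since $-K_\sF$ is ample, this pair is not klt \cite[Proposition 4.6]{Dru}. For $n=2$ we get such a pair by taking $F_0=X$, $\gamma=\beta_3$, and for $\Delta_0$ the zero divisor of $\det\sV_2\to\det\sT_X$.

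Pass to the minimal resolution and blow up non-klt points. We reach a crepant model $(F,\Delta)$ with $F$ smooth, $\Delta\geq0$ and $\lfloor\Delta\rfloor\neq0$. As $X$ is canonical, adjunction on a resolution of the family of leaves shows that $K_F+L$ is pseudo-effective. But $(1-\gamma)(K_F+L)\equiv-\gamma K_F-\Delta$, which contradicts Lemma \ref{l.surface}.
\end{proof}

\subsection{Locally nilpotent derivations}

Put $\beta_{n+2}=0$ and suppose that $\beta_1>\dots>\beta_j>\beta_{j+1}$. The Harder--Narasimhan filtration then starts with $\sV_1\subset\dots\subset\sV_j$, where $\sV_i$ has rank $i$. Write $(\sV_i/\sV_{i-1})^{**}=\sO_X(G_i)$.

We view the $\sV_i$ as distributions on $Y$. Let $R_i\subset R$ be the ring of functions killed by $\sV_i$, with $R_0=R$, and let $K_i$ be its field of fractions. Outside codimension two, the pull-back of $\sO_X(G_i)$ to $Y$ has a tautological generator. Let $\xi_i$ be a local lift of it to $\sV_i$. Then
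\[
\partial_i\colon R_{i-1}\to R,\quad f\mapsto\xi_if,\qquad\text{and}\qquad\Omega_i=\xi_i\,\lrcorner\,\Omega_{i-1}
\]
do not depend on the lift. The derivation $\partial_i$ lowers classes by $G_i$. The form $\Omega_i$ is homogeneous and has neither zeros nor poles in codimension one.

\begin{prop}\label{p.chain}
The map $\partial_j$ is a non-zero locally nilpotent derivation of $R_{j-1}$ with kernel $R_j$. There is $x_j\in K_{j-1}$, homogeneous of class $G_j$, such that $\partial_jx_j=1$ and $R_{j-1}\subset K_j[x_j]$. Moreover $\Omega_j$ is a top form of $K_j$, and $\Omega_{j-1}=dx_j\wedge\Omega_j$.
\end{prop}

\begin{proof}
By induction $K_{j-1}$ has transcendence degree $n+2-j$. So $dR_{j-1}$ generically spans the annihilator of $\sV_{j-1}$, and $\partial_j\neq0$.

Suppose that $\partial_jR_{j-1}\subset R_{i-1}$ for some $i<j$. For $f\in R_{j-1}$ we have $\partial_i\partial_jf=[\xi_i,\xi_j]f$. The local brackets therefore glue to a map $\sO_X(G_i+G_j)\to(\sV/\sV_{j-1})^{**}$. It vanishes because $\beta_i+\beta_j>\beta_j$. Thus $\partial_jR_{j-1}\subset R_i$, and by induction on $i$ we see that $\partial_j$ preserves $R_{j-1}$.

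As $\partial_j$ lowers degrees, it is locally nilpotent. Take a homogeneous $y$ with $\partial_jy\neq0=\partial_j^2y$ and put $x_j=y/\partial_jy$. Then $R_{j-1}\subset K_j[x_j]$ by \cite[Chapter 1]{Fre}. Write $\Omega_{j-1}=u\,dx_j\wedge\omega$ with $\omega$ a top form of $K_j$. Then $\Omega_j=u\omega$ and $d\Omega_j=(\partial_ju/u)\Omega_{j-1}$. So $\partial_ju/u$ is regular on $Y$ and has degree $-\beta_j$. It must vanish, so $u\in K_j$.
\end{proof}

We say that $\partial_j$ \emph{has a slice} if $x_j$ can be chosen in $R_{j-1}$. We then choose it so, and $R_{j-1}=R_j[x_j]$. Put
\[
\mu_j=\inf\frac{\deg\partial_j^Nf}{N}=\inf\frac{\deg f}{N}-\beta_j\geq0,
\]
where $f\in R_{j-1}\setminus R_j$ is homogeneous and $N$ is its degree in $x_j$.

\begin{lem}\label{l.slice}
Assume that the $\beta_i$ are distinct. Then $\partial_n$ and $\partial_{n+1}$ have slices. Let $j\leq n-1$ and assume that $\partial_i$ has a slice for all $i>j$. Let $P$ be the greatest common divisor of the ideal $I=R_j\cap\partial_jR_{j-1}$ of the polynomial ring $R_j$.
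\begin{enumerate}
\item If $f\in R_{j-1}$ has degree $N$ in $x_j$, then $P^N$ divides $(\partial_j^Nf)^2$. Hence $\deg P\leq2\mu_j$.
\item If $j=n-1$ or $\mu_j<\beta_{n+1}$, then $I=(P)$.
\end{enumerate}
In particular, $\partial_j$ has a slice if $\mu_j<\beta_{n+1}/2$.
\end{lem}

\begin{proof}
Since $R_{n+1}=\bC$, the derivation $\partial_{n+1}$ has a slice. Let $j\leq n$ and suppose that $B:=R_j=\bC[x_{j+1},\dots,x_{n+1}]$. Up to a constant, $\Omega_j=dx_{j+1}\wedge\dots\wedge dx_{n+1}$, so $Y\to\Spec B$ is smooth outside codimension two. Hence for irreducible $\pi\in B$ the divisor $Y_\pi=\{\pi=0\}\subset Y$ is reduced, and each of its components dominates $\Spec B/\pi$.

Put $\partial=\partial_j$, $E=\ker\partial^2$ and $k=\ord_\pi P$. Choose a homogeneous $y\in E$ with $\ord_\pi\partial y=k$. If $by-a$ vanished on $Y_\pi$ for some $a,b\in B$ with $\pi\nmid b$, then $(by-a)/\pi\in E$ would contradict the definition of $k$. So
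\begin{equation}\label{e.two}
y\text{ takes at least two values on a general fibre of }Y_\pi\to\Spec B/\pi.
\end{equation}

Let $j=n$, so that $I=(x_{n+1}^k)$, and take $\pi=x_{n+1}$. If $k>0$, then $dy\wedge d\pi$ vanishes along $Y_\pi$. So $y$ is constant on each component, and hence zero by homogeneity. This contradicts \eqref{e.two}. Thus $\partial_n$ has a slice.

(1) Write $f=uF(y)$ with $u\in K_j$ and $F$ a primitive polynomial over $B_{(\pi)}$. By \eqref{e.two}, on some component of $Y_\pi$ the multiplicity $m\geq0$ of $y$ as a root of $F\bmod\pi$ is at most $N/2$. The function $\partial^mf=u(\partial y)^mF^{(m)}(y)$ is regular, so $\ord_\pi u\geq-kN/2$. Hence $\ord_\pi\partial^Nf\geq kN/2$.

(2) Write $I=PJ$ and suppose $J\neq B$. We have an exact sequence $0\to B\to E\to J\to0$. The module $E$ is reflexive, because no divisor of $Y$ is mapped into a subset of codimension two. So the sequence does not split. Thus $\operatorname{Ext}^2(B/J,B)\neq0$, and $J$ has a minimal prime $\mathfrak q$ of height two. The module $E_{\mathfrak q}$ is free.

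If $j=n-1$, then $\mathfrak q$ is the irrelevant ideal. So $1\notin\mathfrak qE_{\mathfrak q}$ and $J_{\mathfrak q}$ is free, which is absurd. In general, the proof of (1) shows that $P^Nf$ lies in $\operatorname{Sym}^NE$ at all primes of height one, and so it lies in $\operatorname{Sym}^NE_{\mathfrak q}$. Applying $\partial^N$ gives $\partial^Nf\in\mathfrak q^NB_{\mathfrak q}$. Hence $\partial^Nf$ has multiplicity at least $N$ at the origin, and $\mu_j\geq\beta_{n+1}$.
\end{proof}

\subsection{Descent of log discrepancies}

Let $k_j\subset K_j$ be the field of $H$-invariant elements. Let $\Lambda_j\subset\Cl(X)$ be the group generated by the classes of non-zero homogeneous elements of $R_j$, so that $\Lambda_0=\Cl(X)$. Taking leading coefficients in $x_j$ shows that $\Lambda_{j-1}=\Lambda_j+\bZ G_j$. For $j\leq n$ the index $e_j=[\Lambda_{j-1}:\Lambda_j]$ is finite. A divisorial valuation $v$ of $K_j$ is \emph{admissible} if $0\neq v(k_j^*)\subset\bZ$.

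\begin{defn}
Let $0<\eps\leq1$. The ring $R_j$ has type $(\Gamma,\eps)$ if there are an integer $m>0$, a homogeneous element $0\neq g\in R_j$, and a non-zero subspace $W$ of a homogeneous piece of $R_j$ of degree at most $m\Gamma$, such that
\[
m\,v(\Omega_j)+v(g)-v(W)\geq m\eps\quad\text{for all admissible }v.
\]
\end{defn}

The ring $R$ has type $(1,1)$, with $g=1$ and $W=H^0(X,-mK_X)$ base point free. To see this, let $v$ be admissible. It restricts to a positive integral multiple of $\ord_E$ on $k_0=\bC(X)$. Choose an $n$-form $\omega=\bigwedge d\log y_i$ on $X$ with a simple pole along $E$. Write $\Omega_0=u\,d\log z\wedge\omega$, where $z\in R$ is homogeneous and non-constant. Then $v(\Omega_0)\geq v(u)$. If $f\in W$ does not vanish at the centre of $E$, then $\omega^{\otimes m}u^m/f$ generates $mK_X$ there. As $X$ is canonical, $v(u^m/f)\geq m$.

\begin{prop}\label{p.descent}
Let $j\leq n$. Assume that $\beta_1>\dots>\beta_{j+1}$ and that $R_{j-1}$ has type $(\Gamma,\eps)$.
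\begin{enumerate}
\item We have $\beta_j+\mu_j\leq\Gamma/(1+e_j\eps)$. If $\beta_j=\Gamma/(1+\eps)$, then $\partial_j$ has a slice.
\item If $j<n$, $e_j=1$, $\Gamma\leq2\beta_j$ and $\eps':=\eps-1+\beta_j/\Gamma>0$, then $R_j$ has type $(\Gamma-\beta_j,\eps')$.
\item If $\beta_1=\frac12-\delta$ with $\delta<\frac1{12}$, then $e_1=1$, and for some $\lambda\in[0,\delta]$ the ring $R_1$ has type
\[
(\Gamma_1,\eps_1)=(1-\beta_1+\eta,\ \beta_1+\lambda),\qquad\eta:=\tfrac{24}5\lambda(\delta-\lambda)\leq\tfrac65\delta^2.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be the largest $x_j$-degree in $W$. Let $N'$ be the $x_j$-degree of $g$, and $g'\in R_j$ its leading coefficient. Put $c=m+N'$.

(1) Elements of $k_{j-1}$ have $x_j$-degree divisible by $e_j$. So the order at $x_j=\infty$, divided by $e_j$, is admissible. This gives $N\geq c+e_jm\eps$. An element $f\in W$ of $x_j$-degree $N$ thus has $\deg f\leq N\Gamma/(1+e_j\eps)$. If $\beta_j=\Gamma/(1+\eps)$, then $\partial_j^Nf$ is a non-zero constant, and a multiple of $\partial_j^{N-1}f$ is a slice.

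(2) It is enough to consider divisorial valuations $w$ of $K_j$ with $w(k_j^*)=\bZ$. Since $e_j=1$, there are homogeneous $u,u'\in K_j$ with $k_{j-1}=k_j(x_j/u)$ and $W\subset u'k_j[x_j/u]$. We apply Lemma \ref{l.disc} over $k_j$ to $W/u'$. Its conclusions are unaffected by these rescalings, so we state them in terms of $x_j$ and $W$, with centres $\alpha\in u\overline{k_j}$.

For $v=v_{\alpha,r}$ we have $v(g)\leq w(g')+N'r$, and so
\[
m\,v(\Omega_{j-1})+v(g)-v(W)\leq m\,w(\Omega_j)+w(g')+\Phi_c(\alpha,r).
\]
If $Mv$ is admissible, the left-hand side is at least $m\eps/M$. Since $c\geq m\eps$, Lemma \ref{l.disc}(1) yields
\begin{equation}\label{e.lower}
m\,w(\Omega_j)+w(g')+\Phi_c(\alpha,r)\geq m\eps-c+c^2/N\quad\text{for all }(\alpha,r).
\end{equation}
Now $N\leq m\Gamma/\beta_j\leq2m\leq2c$. So the right-hand side is at least $m\eps-m+m^2/N\geq m\eps'$.

Take $f$ as in Lemma \ref{l.disc}(2), and permute the roots in the product occurring there. Let $E_d$ be the $d$-th elementary symmetric function of the $N!$ resulting products. Then $E_d/a^d$ is symmetric and has degree at most $d$ in each root. So $E_d$ is a polynomial in the coefficients of $f$. It is invariant under translation of $x_j$, so it equals the same polynomial in the elements $\partial_j^if/i!$. Hence $E_d\in R_{j-1}\cap K_j=R_j$. Its class is $d(D-cG_j)$, where $D$ is the class of $W$.

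Put $p=(N!)!$, and let $W'$ be the piece of $R_j$ of class $p(D-cG_j)$. It does not depend on $w$. Each of the products has value at least $\min_dw(E_d)/d$, so
\begin{equation}\label{e.upper}
\inf\Phi_c\leq-w(W')/p.
\end{equation}
By \eqref{e.lower} and \eqref{e.upper}, the data $pm$, $g'^p$, $W'$ give the required type.

(3) Here $j=1$, $g=1$ and $c=m$. Put $\ell=N/m$. Then $1+e_1\leq\ell\leq1/\beta_1<12/5$, so $e_1=1$. Replacing $W$ by its square, we may assume that $N$ is even. Inequality \eqref{e.lower} still holds and reads $m\,w(\Omega_1)+\Phi_m\geq m/\ell$.

Let $a\in R_1$ be the leading coefficient of an element of $W$ of $x_1$-degree $N$. Then $w(a)+\Phi_N\geq0$. Adding $\theta=1-2/\ell$ times this inequality gives
\[
m\,w(\Omega_1)+\theta\,w(a)+(1+\theta)\Phi_{N/2}\geq m/\ell.
\]
Use \eqref{e.upper} with $N/2$ in place of $c$, and clear denominators by taking powers. We find that $R_1$ has type $\big((1+\theta)(1-\ell\beta_1/2),\,1/\ell\big)$. With $\lambda=1/\ell-\beta_1$, the first entry is $1-\beta_1+2\ell\lambda(\delta-\lambda)\leq\Gamma_1$.
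\end{proof}

\subsection{Proof of Theorem \ref{t.orb}}\label{s.recursion}

If $\beta_1\leq5/12$, then $S\leq3/8<\sigma_n$ by majorisation. So assume that $\beta_1=\frac12-\delta$ with $0\leq\delta<\frac1{12}$. Then $\beta_1>\beta_2$ by Proposition \ref{p.ranktwo}, and we take $\lambda,\eta,\Gamma_1,\eps_1$ from Proposition \ref{p.descent}(3). For $2\leq j\leq n$, as long as $\eps_{j-1}>0$, define
\begin{gather*}
\Gamma_j=\Gamma_{j-1}-\beta_j=\eta+\sum_{i>j}\beta_i,\qquad\rho_j=\frac{\Gamma_j}{\Gamma_{j-1}},\qquad\eps_j=\eps_{j-1}-\rho_j,\\
\rho_j^*=\frac{\eps_{j-1}}{1+\eps_{j-1}}\leq\frac13,\qquad u_j=\rho_j-\rho_j^*.
\end{gather*}

Suppose that $R_{j-1}$ has type $(\Gamma_{j-1},\eps_{j-1})$. If $\rho_j<1/2$, then $\beta_j>\beta_{j+1}$, and Proposition \ref{p.descent}(1) gives $\rho_j\geq e_j\eps_{j-1}/(1+e_j\eps_{j-1})$. For $e_j\geq2$ this is at least $\eps_{j-1}$. By induction, Proposition \ref{p.descent} gives the following.
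\begin{itemize}
\item We always have $u_j\geq0$.
\item If $\eps_j>0$, then $\beta_j>\beta_{j+1}$ and $e_j=1$. If also $j<n$, then $R_j$ has type $(\Gamma_j,\eps_j)$.
\item If $\beta_i=1/s_i$ for all $i\leq j$, then $\Gamma_j=\eps_j=1/t_j$ and $\partial_1,\dots,\partial_j$ have slices.
\end{itemize}
If $\eps_{n-1}>0$ and $\beta_n>\beta_{n+1}$, then $\Lambda_{n-1}=\Cl(X)$ and $\Lambda_n=\bZ G_{n+1}$. In that case
\begin{equation}\label{e.index}
e_n=\iota q\beta_{n+1}\qquad\text{and}\qquad e_n\eps_{n-1}\beta_n\leq\beta_{n+1}+\eta.
\end{equation}

\begin{prop}\label{p.defect}
We have $\sigma_n-S\geq\delta(\frac5{18}-\frac{16}5\delta)$. If $\rho_j$ is defined and $\rho_2,\dots,\rho_{j-1}\leq0.34$, then also
\[
\sigma_n-S\geq\Gamma_{j-1}^2\int_{\rho_j^*}^{\min(\rho_j,\,0.34)}(2-4\rho-2\rho^2)\,d\rho.
\]
\end{prop}

\begin{proof}
Put $\varphi_m(x)=1$ if $m=0$ or $x\leq0$. Otherwise put
\[
\varphi_m(x)=\frac{1+x^2\varphi_{m-1}(x')}{(1+x)^2},\qquad x'=\frac{x^2}{1+x}.
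\]
Then $\sigma_n=\frac14+\frac14\varphi_{n-1}(\frac12)$ and $\varphi_{n-1}(\frac12)\leq\frac59$. For $0<x\leq\frac12$, induction on $m$ gives $(1+x)^{-2}\leq\varphi_m(x)\leq1$ and
\[
0\leq-\frac{d\varphi_m}{dx}\leq\frac{2-2x\varphi_{m-1}(x')}{(1+x)^3}+\frac{2x^3(2+x)}{(1+x)^4}\leq2.
\]
On $[\frac5{12},\frac12]$ we have $\varphi_{m-1}(x')\geq\frac{36}{49}$, so there the last bound improves to $\frac23$.

Let $\psi_j(\rho)=(1-\rho)^2+\rho^2\varphi_{n-j}(\eps_{j-1}-\rho)$. Then $\psi_j(\rho_j^*)=\varphi_{n-j+1}(\eps_{j-1})$ and $-\psi_j'\geq2-4\rho-2\rho^2$. So $\psi_j$ decreases on $[0,\frac25]$. Also $\psi_j(0.34)\geq0.66^2+(0.34/1.16)^2>0.52$. We claim that
\begin{equation}\label{e.tail}
\sum_{i\geq j}\beta_i^2\leq\Gamma_{j-1}^2\,\psi_j(\min(\rho_j,0.34))\leq\Gamma_{j-1}^2\,\varphi_{n-j+1}(\eps_{j-1}).
\end{equation}
If $\rho_j>\frac25$, the sum is at most $0.52\,\Gamma_{j-1}^2$ by majorisation. If $\rho_j\leq\frac25$, we use $\sum_{i>j}\beta_i^2\leq\Gamma_j^2\varphi_{n-j}(\eps_j)$. This is trivial when $j=n$ or $\eps_j\leq0$, and holds by descending induction otherwise. It bounds the sum by $\Gamma_{j-1}^2\psi_j(\rho_j)$, and the claim follows.

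Put $F_j=\sum_{i\leq j}\beta_i^2+\Gamma_j^2\varphi_{n-j}(\eps_j)$. As $\Gamma_1^2\leq\frac14+\delta+2.41\delta^2$, we get
\[
S\leq F_1\leq(\tfrac12-\delta)^2+(\tfrac14+\delta+2.41\delta^2)\big(\varphi_{n-1}(\tfrac12)+\tfrac23\delta\big)\leq\sigma_n-\tfrac5{18}\delta+\tfrac{16}5\delta^2.
\]
Under the hypothesis of the second statement, $F_{j-1}\leq\dots\leq F_1\leq\sigma_n$. By \eqref{e.tail}, the difference $F_{j-1}-S$ is at least the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.orb}]
By \eqref{e.BG} and Proposition \ref{p.defect}, $\sigma(X)\leq S\leq\sigma_n$. Equality forces $\delta=0$, and then $u_2=\dots=u_n=0$ in turn. So $\beta_j=1/s_j$ for $j\leq n$, all $\partial_j$ have slices, and $\Cl(X)=\Lambda_n\cong\bZ$. Hence $X\cong\bP(t_n/s_1,\dots,t_n/s_n,1)$. Conversely, this space is Gorenstein, hence canonical, and it attains equality.
\end{proof}

\subsection{Proof of Theorem \ref{t.main} for \texorpdfstring{$n\geq4$}{n>3}}

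Put $t=t_{n-2}$ and $T=t_{n-1}=t(t+1)$. The first lemma holds for all $n\geq3$.

\begin{lem}\label{l.smooth}
If $\beta_i=1/s_i$ for all $i\leq n-1$, then $X$ is singular in codimension two.
\end{lem}

\begin{proof}
We have $Y=\bA^{n-1}\times\Spec R_{n-1}$. If $X$ is smooth in codimension two, then $Y$ is smooth at a general point of $\bA^{n-1}\times0$. So $R_{n-1}$ is a polynomial ring in two homogeneous variables, whose degrees add up to $1/T$. Thus $q/T$ is an integer greater than $1$. It divides the $n-1$ weights $q/s_i$, contrary to \S\ref{s.cox}.
\end{proof}

If $\beta_i=1/s_i$ for $i\leq n-2$ and $\beta_{n-1}=\frac1{t+1}-\delta'$, then
\begin{equation}\label{e.D}
S=\sigma_{n-1}-2D,\qquad D=\delta'\Big(\frac{t-1}T-\delta'\Big)+\beta_n\beta_{n+1}.
\end{equation}
Let $D_n$ be the value of $D$ for $X_n$, where $\delta'=1/((t+1)q_n)$. For $n\geq4$ we have $t\geq6$ and $T\geq42$. Since $q_n=t^2T-t$, the number $\theta=t^2T/q_n$ is at most $252/251$. Hence
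\begin{equation}\label{e.Dn}
T^3D_n\leq\theta(1-1/t)+\theta^2(1+1/t)<2.02.
\end{equation}
As $\sigma_{n-1}-\sigma_n=2/(T(T+1)^2)$, it follows that
\[
\sigma_n-\tau_n<\nu:=2.2/T^3<3\cdot10^{-5}.
\]

\begin{proof}[Proof of Theorem \ref{t.main} for $n\geq4$]
By Lemma \ref{l.example} and \eqref{e.BG}, it suffices to assume $S\geq\tau_n$ and prove $X\cong X_n$. Since $\tau_n>3/8$, we are in the setting of \S\ref{s.recursion}, with $\sigma_n-S<\nu$.

\textbf{Step 1.} We bound the Fano index. The function $\delta(\frac5{18}-\frac{16}5\delta)$ is concave and exceeds $\nu$ at $4\nu$ and at $\frac1{12}$. So $\delta\leq4\nu$. The integrand in Proposition \ref{p.defect} exceeds $0.4$ on $[0,0.34]$, and $\Gamma_1\geq\frac12$. So $u_2\leq10\nu$. We claim that, for $2\leq j\leq n-1$,
\begin{equation}\label{e.errors}
\frac1{t_j}-(t_j+8)\nu\leq\eps_j\leq\frac1{t_j},\qquad\Gamma_j\geq\frac{0.99}{t_j},\qquad u_{j+1}\leq t_j^2\nu.
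\end{equation}

We argue by induction. The functions $x^2/(1+x)$ and $x/(1+x)$ are increasing and $1$-Lipschitz for $x\geq0$. The first estimate follows from $\eps_j=\eps_{j-1}^2/(1+\eps_{j-1})-u_j$ and $t_j=t_{j-1}+t_{j-1}^2$. It implies $\eps_j\geq0.937/t_j>0$. Next, $\rho_i\geq\rho_i^*\geq1/s_i-(t_{i-1}+8)\nu$ for $2\leq i\leq j$. Therefore
\[
t_j\Gamma_j\geq1-\sum_{i=2}^js_i(t_{i-1}+8)\nu\geq1-6T\nu>0.99.
\]
Finally, $\rho_{j+1}^*\leq\frac17$ and $t_j^2\nu<\frac15-\frac17$, and the integrand exceeds $1.1$ on $[0,\frac15]$. So Proposition \ref{p.defect} gives $u_{j+1}\leq t_j^2\nu$ and $\rho_{j+1}<\frac15$. This proves \eqref{e.errors}.

In particular $\rho_n\leq1/(T+1)+2.2/T<0.0757$. So the $\beta_i$ are distinct, and $\beta_n\geq0.915/T$. Since $\eta\leq20\nu^2$, formula \eqref{e.index} gives
\begin{equation}\label{e.q}
\beta_{n+1}\geq0.85\,e_n/T^2\qquad\text{and}\qquad1/q\geq0.85/T^2.
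\end{equation}

\textbf{Step 2.} We show that $\beta_j=1/s_j$ for $j\leq n-2$. Let $j\leq n-2$ be the first index where this fails. Then $1/s_j-\beta_j$ equals $\delta$ if $j=1$, and $u_j/t_{j-1}$ if $j\geq2$. It is positive, hence at least $1/(qs_j)$. Comparing \eqref{e.q} with the bounds on $\delta$ and $u_j$ gives $T<21$ if $j=1$, $T<39$ if $j=2$, and $T<4t_{j-1}^2$ if $j\geq3$. This is impossible, since $T\geq42$ and $T\geq t_{j+1}>t_{j-1}^4$.

\textbf{Step 3.} We show that $X$ is a weighted projective space. By Step 2, formula \eqref{e.D} applies, with $0\leq\delta'=u_{n-1}/t\leq t\nu$. The number $d=q(t+1)\delta'$ is an integer, and $d\leq qT\nu<3$. Lemma \ref{l.smooth} gives $d\geq1$. If $e_n\geq2$, then \eqref{e.q} gives
\[
T^3D\geq0.85\cdot\frac{t-1.01}{t+1}+0.915\cdot1.7>2.1.
\]
By \eqref{e.Dn} this contradicts $S\geq\tau_n$. So $e_n=1$, that is, $\iota=1$ and $\beta_{n+1}=1/q$.

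By Proposition \ref{p.descent}(1), $\mu_{n-1}\leq\delta'\leq t\nu<\beta_{n+1}/2$. So Lemma \ref{l.slice} provides slices for $\partial_{n-1},\partial_n,\partial_{n+1}$. The other derivations have slices by Step 2. Therefore
\[
X\cong\bP(q/s_1,\dots,q/s_{n-2},a,b,1),\qquad q=th,\quad h=a+b+1,\quad a=t(b+1)-d.
\]

\textbf{Step 4.} We identify the weights. Modulo $b$ we have $h\equiv t+1-d$ and $a\equiv t-d$. So \eqref{e.RT} with $\theta=1/b$ gives
\[
b\leq(t+1-d)(t-1)+(t-d)+1=t(t+1-d)\leq t^2.
\]
If $b=t^2$, then $d=1$ and $t$ divides $h$. So $t$ divides $n-1$ of the weights, which is excluded. Hence $b\leq t^2-1$ and $q\leq q_n$. It follows that $\delta'\geq1/((t+1)q_n)$ and $\beta_{n+1}\geq1/q_n$. Thus the slopes of $X$ are majorised by those of $X_n$. As $S\geq\tau_n$, they coincide, and $X\cong X_n$.
\end{proof}

\section{\texorpdfstring{$\bQ$}{Q}-Fano threefolds with isolated canonical singularities}\label{s.three}

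In this section $n=3$, the singularities of $X$ are isolated, and
\[
S\geq\sigma(X)\geq\tau_3=45/121=0.3719\ldots
\]
We must show that $X\cong\bP(11,7,3,1)$. Here $\sigma_3-\tau_3$ is too large for the preceding argument, and we also have to estimate the difference $S-\sigma(X)$.

By \cite[Theorem 1.1]{JL}, a $\bQ$-factorial weak Fano threefold with isolated canonical singularities has $q\leq61$. Either $q\beta_4$ is an integer, or $\beta_3=\beta_4\geq1/12$ by Proposition \ref{p.ranktwo}. So $\beta_4\geq1/61$. The vectors
\[
(\tfrac5{12},\tfrac5{12},\tfrac16-\tfrac1{61},\tfrac1{61})\qquad\text{and}\qquad(\tfrac12,\tfrac27,\tfrac3{14}-\tfrac1{61},\tfrac1{61})
\]
have sums of squares below $0.3711$. Hence $\beta_1>\frac5{12}$ and $\beta_1+\beta_2>\frac{11}{14}$. In particular $\beta_1>\beta_2>\frac27>\beta_3$, and \S\ref{s.recursion} applies.

Put $a_i=q\beta_i$, and introduce the integers
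\[
c=a_3+a_4,\qquad d=q-2a_1\geq0,\qquad\kappa=2c-a_2.
\]
Then $q=6c-2\kappa-d$, and $S\geq\tau_3$ becomes
\begin{equation}\label{e.Q}
74c^2-(130\kappa+186d)c+62\kappa^2+62\kappa d+76d^2\geq242\,a_3a_4.
\end{equation}
Since $\eta\leq\frac{24}5\delta\lambda\leq\frac{1-\beta_1}{1+\beta_1}\lambda$, Proposition \ref{p.descent}(1) gives
\begin{equation}\label{e.second}
\beta_2+\mu_2\leq\frac{\Gamma_1}{1+\eps_1}\leq\frac{1-\beta_1}{1+\beta_1},\qquad\text{whence}\qquad3\kappa+d\geq-\frac{2d^2}{q+a_1}.
\end{equation}
If $\beta_3>\beta_4$, then by \eqref{e.index} (or trivially, if $\eps_2\leq0$)
\begin{equation}\label{e.third}
\iota a_3\eps_2\leq1+q\eta,\qquad\text{where}\qquad\eps_2\geq\beta_1-\frac c{a_2+c}+\lambda-2\eta.
\end{equation}

\begin{lem}\label{l.numerics}
Either $d=0$ and $\kappa\geq1$, or $d=1$ and $\kappa\in\{0,1\}$. Moreover $\beta_3>\beta_4$.
\end{lem}

\begin{proof}
If $d\leq1$, then $\kappa\geq0$ by \eqref{e.second}. Lemma \ref{l.smooth} excludes $d=\kappa=0$. Suppose that $d\geq2$, or that $d=1$ and $\kappa\geq2$.

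The vector $(\frac{27}{61},\frac56-\frac{27}{61},\frac16-\frac1{61},\frac1{61})$ has sum of squares below $0.3715$. So $\beta_1>27/61$, and $d\leq6$. Given $q\leq61$ and $d$, start from $a_4=1$ and the largest $a_2$ allowed by \eqref{e.second}. Lowering $a_2$ or raising $a_4$ decreases $S$, so one stops at the first failure of \eqref{e.Q}. This leaves the following vectors.
\begin{center}
\renewcommand{\arraystretch}{1.25}\small
\begin{tabular}{|c|l|}
\hline
$(a_3,a_4)$ & $(a_1,a_2)$\\ \hline
$(7,1)$ & $(22,16)$, $(22,17)$\\ \hline
$(8,1)$ & $(24,16)$, $(24,17)$, $(25,18)$, $(25,19)$\\ \hline
$(8,2)$ & $(28,20)$\\ \hline
$(9,1)$ & $(26,17)$, $(27,18)$, $(27,19)$, $(27,20)$, $(27,21)$, $(28,20)$, $(28,21)$\\ \hline
$(9,2)$ & $(30,20)$\\ \hline
$(10,1)$ & $(28,18)$, $(29,19)$, $(29,20)$, $(30,20)$\\ \hline
\end{tabular}
\end{center}
All of them have $\delta\leq1/29$ and $q/a_3\leq7.25$. So \eqref{e.third} implies
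\[
\beta_1-\frac c{a_2+c}-\frac1{a_3}\leq9.25\,\eta-\lambda\leq44.4\,\lambda\Big(\frac1{29}-\lambda\Big)-\lambda<0.0016.
\]
But on the table the left-hand side is at least $1/483>0.002$, its value at $(22,16,7,1)$. This proves the first statement.

Suppose $a_3=a_4=c/2$. If $d=1$, then $c\leq10$ and \eqref{e.Q} fails. If $d=0$, then $\kappa<c$, and \eqref{e.Q} forces $c>9\kappa$. So $(a_i)=(29,19,5,5)$. Then $\eps_2>0$, and $\Lambda_2=\Cl(X)$.

The field $k_2$ has transcendence degree one, and it is rational because $X$ is rationally connected. Let it be generated by $f_0/f_1$, where $f_0,f_1\in R$ span a pencil without fixed part. Kernels of locally nilpotent derivations are factorially closed \cite[Chapter 1]{Fre}. So the equations of all components of members of the pencil lie in $R_2$. Two components of one member would give an element of $k_2$ with a zero and a pole in the same member. Hence the members have the form $m_zD_z$ with $D_z$ prime, and the $D_z$ generate $\Lambda_2$. It follows that $l=q\deg f_0$ is the least common multiple of the $m_z$. Comparing $df_0\wedge df_1$ with $\Omega_2$ gives
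\[
l\Big(2-\sum_z\Big(1-\frac1{m_z}\Big)\Big)=c=10.
\]
If there are at least three multiple members, their multiplicities form a platonic triple, and the left-hand side is at most $2$. Otherwise $10$ is the sum of two coprime numbers of the form $l/m_z$. Then some $D_z$ has degree less than $\beta_4$. The differential of its equation is a non-zero map $\sV\to\sO_X(D_z)$, which is impossible.
\end{proof}

\begin{lem}\label{l.polynomial}
All the derivations $\partial_j$ have slices.
\end{lem}

\begin{proof}
By Lemma \ref{l.slice}, $R_2=\bC[x_3,x_4]$.

\textbf{Case $d=1$.} Here $\beta_2\geq1/3$, so \eqref{e.second} gives $\mu_2\leq\frac{q+1}{3q-1}-\frac13<\frac1{2q}$. By Lemma \ref{l.slice}, $\partial_2$ has a slice. Also $\mu_1\leq\delta=\frac1{2q}$. If $\partial_1$ has no slice, the same lemma gives $R_1\cap\partial_1R=(x_4)$.

Choose $y\in R$ homogeneous with $\partial_1y=x_4$. The form $dy\wedge dx_2\wedge dx_3\wedge dx_4$ vanishes along $Z=\{x_4=0\}\subset Y$. So $(y,x_2,x_3)$ maps $Z$ to a surface in $\bA^3$, each component of which dominates the $(x_2,x_3)$-plane. Let $F$ be the reduced equation of this surface. By \eqref{e.two} it has degree at least $2$ in $y$, so $e:=\deg F\geq2(\beta_1+\beta_4)$.

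Put $z=F/x_4\in R$. Then $\partial_1z=\partial F/\partial y$ vanishes on no component of $Z$. Hence the map
\[
\bC[y,x_2,x_3,x_4,z]/(x_4z-F)\longrightarrow R
\]
is injective modulo $x_4$. It becomes an isomorphism after inverting $x_4$, so it is an isomorphism. The normal sequence of this hypersurface, which is exact over $X_{\rm reg}$, gives
\begin{align*}
\sigma(X)&=(\beta_1+\beta_4)^2+\beta_2^2+\beta_3^2+\beta_4^2+(e-\beta_4)^2-e^2\\
&\leq S-2\beta_4(\beta_1+\beta_4)<\sigma_3-\tfrac1{61}<\tau_3,
\end{align*}
a contradiction.

\textbf{Case $d=0$.} Here $\partial_1$ has a slice, so $Y=\bA^1\times Y_1$ with $Y_1=\Spec R_1$. As $X$ has isolated singularities, $Y_1\setminus0$ is smooth. Consider the orbifold surface $\Sigma=[(Y_1\setminus0)/\bG_m]$, where $\bG_m$ is the identity component of $H$. It is an \'etale orbifold cover of the divisor $\{x_1=0\}\subset X$, which has degree $1/2$. Let $L$ be the pull-back of $-K_X$. Adjunction and the orbifold Gauss--Bonnet formula give
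\[
\frac{e_{\rm orb}(\Sigma)}{L^2}=\frac{c_2(X)\cdot c_1(X)}{c_1(X)^3}-\frac14\leq\frac{31}{484}<0.0641.
\]

Suppose that $\partial_2$ has no slice. By Lemma \ref{l.slice}(2), the polynomial $P$ has an irreducible factor $\pi$, of degree at least $\beta_4$. By Lemma \ref{l.slice}(1), $\pi^{\lceil N/2\rceil}$ divides the leading coefficient of every element of $R_1$ of $x_2$-degree $N$. Counting leading terms, we get
\[
L^2\leq\frac{q^2}{(a_2+a_4/2)\,a_3a_4}.
\]
We also get $\mu_2\geq\beta_4/2$, so $\kappa\geq2$ by \eqref{e.second}.

Now consider $(x_3,x_4)\colon Y_1\to\bA^2$. The fibre over $0$ has dimension at most one. Any other fibre is non-empty, and the $\bG_m$-translates of each of its components sweep out a divisor. Since $\partial_2$ has no zeros in codimension one, and $\bG_a$-orbits in an affine variety are closed, such a fibre is a disjoint union of affine lines. Over $\{\pi=0\}\setminus0$ there are at least two lines, by \eqref{e.two}. Thus $e_{\rm orb}(\Sigma)\geq(1/a_3+1/a_4)+1/a_3$, and
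\[
\frac{e_{\rm orb}(\Sigma)}{L^2}\geq\Big(\beta_2+\frac{\beta_4}2\Big)\Big(\frac12-\beta_2+\beta_4\Big)\geq\Big(\frac13-\frac1{6q}\Big)\Big(\frac16+\frac5{3q}\Big)>0.0642.
\]
Here we used $\beta_4\geq1/q$, $\frac27<\beta_2\leq\frac13-\frac2{3q}$ and $q\leq60$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main} for $n=3$]
By Lemma \ref{l.polynomial} and \S\ref{s.cox}, the space $\bP(a_1,\dots,a_4)$ is canonical and its weights are pairwise coprime. Taking $\theta=1/a_2$ in \eqref{e.RT} gives $\beta_2\leq1/3$, and so $\beta_1>\frac{11}{14}-\frac13>\frac37$. Taking $\theta=\max(3/a_1,2/a_2,1/a_3)$ then gives $\beta_3\leq1/7$.

Suppose $d=1$. Then $\kappa=1$, since $\beta_2\leq1/3$. By \eqref{e.Q}, either $a_4=1$ and $c\geq7$, or $(a_i)=(28,19,8,2)$. In the first case $\beta_3=\frac{c-1}{6c-3}>\frac17$. In the second the weights are not pairwise coprime.

So $d=0$. Then $q$ is even, all weights are odd, and $\kappa$ is odd. Suppose $a_4\geq3$. If $\kappa\geq3$, the slopes are majorised by $\frac1{60}(30,19,8,3)$, and $S<\tau_3$. If $\kappa=1$, the weights are $(23,15,5,3)$ or $(29,19,7,3)$. The former are not pairwise coprime, and the latter violate \eqref{e.third}.

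Hence $a_4=1$, and $\beta_3\leq1/7$ reads $a_3\leq6-2\kappa$. This leaves $(a_i)=(11,7,3,1)$. By \eqref{e.third}, $\iota\leq22/9$. If $\iota=2$, any two of the four classes $G_i$ would generate $\Cl(X)/2\Cl(X)\cong(\bZ/2)^2$, which is impossible. So $X\cong\bP(11,7,3,1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.uniform}]
The case $n=2$ is clear. Put $\sigma_\infty=\sum s_i^{-2}$. For $n\geq3$ we have $D_n\geq(t^2-1)/q_n^2>T^{-3}$, whereas $\sigma_{n-1}-\sigma_\infty<T^{-2}-(T+1)^{-2}<2T^{-3}$. So $\tau_n<\sigma_\infty$ by \eqref{e.D}, and the inequality follows from Theorem \ref{t.main}.

For sharpness, take the spaces $\bP(T/s_1,\dots,T/s_{n-1},1,1)$ of \cite{Kas}. They are terminal, because each sum in \eqref{e.RT} is a positive integer plus $\theta$. Their invariants $\sigma(X)$ tend to $\sigma_\infty$ as $n\to\infty$.
\end{proof}

\end{document}
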